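\documentclass[pra,onecolumn,floatfix]{revtex4-1}
\usepackage{bm,amsmath,amssymb,amsfonts}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Universal Ceiling on the Pairing Temperature of a Fermi Gas\\
with Spin-orbit Coupling and Crossed Zeeman Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional Fermi gas with contact interactions, equal
Rashba-Dresselhaus spin-orbit coupling and crossed Zeeman fields. We prove
that any nonzero Zeeman field brings the mean-field pairing temperature
strictly below that of the field-free gas with the same density and
scattering length. This holds throughout the BCS-BEC crossover, for all
spin-orbit couplings and fields, and for order parameters of arbitrary
amplitude and spatial dependence. It therefore covers finite-momentum and
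crystalline pairing, as well as first-order transitions. The bound is
quantitative: no paired state is favored unless the field-free gas is already
paired at a lower density, which is determined by the spin polarization of the
normal state. The proof rests on a closed expression for a pair spectral
function at arbitrary center-of-mass momentum. The same expression fixes the
sign of the thermodynamic anisotropy of the non-interacting gas at every
temperature: the pressure decreases monotonically as the Zeeman field is
turned away from the spin-orbit axis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Feshbach resonances allow a gas of ultra-cold fermions to be tuned from
weakly bound Cooper pairs to tightly bound molecules. Two temperatures
characterize this evolution~\cite{sademelo-1993}. The pairing temperature
$T_p$ is the transition temperature of mean-field theory and sets the scale at
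which pairs form. The condensation temperature $T_c$ approaches $T_p$ in the
BCS regime of that description and lies far below it in the BEC regime.

Raman beams add a second kind of control, by coupling the spin of an atom to
its motion~\cite{lin-2011,wang-2012,cheuk-2012}. They generate an equal mixture
of Rashba and Dresselhaus terms (ERD), with the single-atom Hamiltonian
\begin{equation}
\label{eqn:single-atom}
{\bf H}({\bf k})={\bf k}^2+\frac{v^2}{4}-(h_y+vk_x)\sigma_y-h_z\sigma_z .
\end{equation}
We use units $\hbar=k_B=2m=1$. The field $h_y$ is half the detuning, $h_z$ is
half the Raman coupling, and the recoil energy $v^2/4$ fixes the zero of
energy. Rashba coupling increases the low-energy density of states and is known
to strengthen pairing~\cite{rashba-pairing}. The ERD coupling with a Raman
field can also increase the density of states, by an arbitrarily large factor
at low density. One may therefore ask whether some choice of $v$, $h_y$ and
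$h_z$ raises $T_p$.

The available evidence points to suppression. Seo, Han and S\'a de
Melo~\cite{seo-2012} computed $T_p$ for selected parameters from the linearized
equation for a uniform order parameter, and found a strong reduction in crossed
fields. They also found that thermodynamic properties are anisotropic in the
$(h_y,h_z)$ plane. The two-body binding energy was found to decrease with both
fields~\cite{dong-2012}, and the contrast with Rashba coupling is reviewed in
Ref.~\cite{zhai-2015}. In the equivalent problem of a superconductor with a
spiral exchange field, suppression is familiar at weak
coupling~\cite{spiral}.

These findings do not give an upper limit on $T_p$, because two effects raise
the transition above the uniform linear instability. First, the detuning favors
pairs with finite center-of-mass momentum~\cite{dong-2012,finite-q}, and Liu and
Hu~\cite{liu-2013} found that such pairs occupy most of the superfluid phase
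diagram. Second, the transition can be of first order. This was shown
numerically for the ERD gas by Liu and Hu and by Powell, Baym and S\'a de
Melo~\cite{powell-2022}, and rigorously for a spin-imbalanced BCS model by Lemm
and Roos~\cite{lemm-2026}. We know of no earlier comparison with the field-free
gas that covers both effects at all parameters.

In this paper we provide such a comparison. Let $T_p$ be the highest temperature
at which any mean-field paired state competes with the normal state, and let
$T_p^0$ be its value for $v=h_y=h_z=0$. We prove that for every density $n$,
scattering length $a_s$ and spin-orbit coupling $v$,
\begin{equation}
\label{eqn:main}
T_p(n,a_s;v,h_y,h_z)\le T_p^0(n,a_s),
\qquad\text{with equality only if } h_y=h_z=0 .
\end{equation}
We also obtain a stronger statement. A paired state at temperature $T$ requires
$T\le T_p^0(n_*,a_s)$, where
\begin{equation}
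\label{eqn:nstar-intro}
n_*=\int_{-\infty}^{\mu}d\mu'\,\frac{M_y(\mu',T)}{h_y}<n
\end{equation}
for any nonzero Zeeman field. Here $M_j$ is the density of
$\langle\sigma_j\rangle$ in the normal state, and $M_y/h_y$ is understood as a
limit when $h_y=0$. Along the way we prove that $M_z/h_z<M_y/h_y$ whenever
$v\neq0$. The susceptibility of such gases has been studied in linear
response~\cite{iskin-2018}, while this inequality holds at all field strengths.

The paper is organized as follows. Section~\ref{sec:hamiltonian} reduces the
normal state to a problem in one dimension, and
section~\ref{sec:excitation-spectrum} encodes its spectrum in one analytic
function. In section~\ref{sec:spectral-function} we evaluate the pair spectral
function. In section~\ref{sec:polarization} we show that it is largest at zero
pair momentum and deduce the sign of the anisotropy.
Section~\ref{sec:effective-density} introduces $n_*$ and establishes an
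inequality that relates it to the pair spectrum. Interactions enter in
section~\ref{sec:interactions}, the bounds on $T_p$ are completed in
section~\ref{sec:pairing-temperature}, and section~\ref{sec:conclusions}
contains our conclusions.

\section{Hamiltonian}
\label{sec:hamiltonian}

Any uniform Zeeman field can be brought into the $y$-$z$ plane by a spin
rotation about $y$, so Eq.~(\ref{eqn:single-atom}) is the general ERD
Hamiltonian. We take $v\ge0$. The transverse motion is free,
${\bf H}({\bf k})={\bf H}_1(k_x)+{\bf k}_\perp^2$, with
\begin{equation}
{\bf H}_1(k)=k^2+\frac{v^2}{4}-(h_y+vk)\sigma_y-h_z\sigma_z
=\sum_{\alpha=\Uparrow,\Downarrow}\epsilon_\alpha(k)\Pi_\alpha(k).
\end{equation}
The $\Pi_\alpha$ project on the helicity bands
$\epsilon_{\Uparrow,\Downarrow}(k)=k^2+v^2/4\mp\sqrt{(h_y+vk)^2+h_z^2}$.

We define the counting functions
\begin{equation}
L(E)=\int dk\sum_\alpha\theta(E-\epsilon_\alpha),\qquad
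L_j(E)=\int dk\sum_\alpha\theta(E-\epsilon_\alpha)\Tr(\sigma_j\Pi_\alpha).
\end{equation}
Let $f(E)=[e^{(E-\mu)/T}+1]^{-1}$, with $T>0$ throughout. Integration over
${\bf k}_\perp$ gives
\begin{equation}
\label{eqn:densities}
n=\frac1{8\pi^2}\int dE\,fL,\qquad
M_j=\frac{\partial P}{\partial h_j}=\frac1{8\pi^2}\int dE\,fL_j,
\end{equation}
where $P$ is the pressure. Without Zeeman fields $L(E)=4E_+^{1/2}$ for every
$v$, where $E_+=\max(E,0)$. We now turn to a description of the spectrum that
remains simple when the fields are present.

\section{Excitation Spectrum}
\label{sec:excitation-spectrum}

For a complex energy $\omega$, consider the quartic polynomial
\begin{equation}
D(k)=\det[{\bf H}_1(k)-\omega]
=k^4-\Big(2\omega+\frac{v^2}{2}\Big)k^2-2vh_yk
+\Big(\omega-\frac{v^2}{4}\Big)^2-h_y^2-h_z^2 .
\end{equation}
It has no real root when $\im\omega>0$. By continuity from large $|\omega|$,
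two roots $k_1,k_2$ lie in the upper half plane. Their sum
\begin{equation}
\zeta(\omega)=k_1+k_2
\end{equation}
is analytic, and $\zeta\simeq2\sqrt\omega$ at infinity. It is the complex
rotation number of one-dimensional spectral theory~\cite{rotation-number}.

The four roots add up to zero, so that $D=(k^2-\zeta k+A)(k^2+\zeta k+B)$.
Comparing coefficients gives $A+B=\zeta^2-2\omega-v^2/2$ and
$A-B=-2vh_y/\zeta$, while $AB$ is the constant term of $D$. The identity
$(A+B)^2-(A-B)^2=4AB$ then becomes
\begin{equation}
\label{eqn:zeta}
\omega=\frac{\zeta^2}{4}+\frac{h_y^2}{\zeta^2}+\frac{h_z^2}{\zeta^2-v^2}
\equiv\frac{\zeta^2}{4}+\sum_{j=1,2}\frac{\nu_j}{\zeta^2-x_j},
\end{equation}
with $(\nu_1,x_1)=(h_y^2,0)$ and $(\nu_2,x_2)=(h_z^2,v^2)$. Writing
$\dot\zeta=d\zeta/d\omega$, we have
\begin{equation}
\label{eqn:jacobian}
\frac1{\dot\zeta}=\frac\zeta2\Big[1-\sum_j\frac{4\nu_j}{(\zeta^2-x_j)^2}\Big].
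\end{equation}

Let $R_x=|\zeta^2-x|$. The imaginary part of Eq.~(\ref{eqn:zeta}) reads
$4\im\omega=(1-S)\im\zeta^2$, with $S$ defined below. Neither factor on the
right can vanish in the upper half plane, and both are positive at large
$|\omega|$. Therefore
\begin{equation}
\label{eqn:constraint}
\re\zeta>0,\qquad \im\zeta>0,\qquad
S\equiv\sum_j\frac{4\nu_j}{R_{x_j}^2}<1 .
\end{equation}
This is the argument used for subordination functions in free
probability~\cite{biane-1997}. For real energies we take boundary values at
$\omega=E+i0$, where the inequalities hold in non-strict form. Below the
spectrum $\zeta$ is purely imaginary.

We express our results through the function
\begin{equation}
\label{eqn:ell}
\ell(X)=-\re\int_{i\infty}^{\zeta}\frac{d\eta}{\eta^2-X}
=\frac1{2\sqrt X}\ln\left|\frac{\zeta+\sqrt X}{\zeta-\sqrt X}\right|,
\qquad X\ge0,
\end{equation}
where the path lies in the first quadrant. It is positive for $\re\zeta>0$, and
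$\ell(0)=\re(1/\zeta)$. A prime on $\ell$ denotes $\partial_X$. Its second
divided difference in $X$ is
\begin{equation}
\label{eqn:divided}
\ell[x,x,X]=\frac{\ell(X)-\ell(x)-(X-x)\ell'(x)}{(X-x)^2}
=-\re\int_{i\infty}^{\zeta}\frac{d\eta}{(\eta^2-x)^2(\eta^2-X)} .
\end{equation}
With these definitions we can evaluate the spectral functions.

\section{Spectral Function}
\label{sec:spectral-function}

The resolvent is
\begin{equation}
G(k)=[{\bf H}_1(k)-\omega]^{-1}
=-\frac{1}{2D}\big(\partial_\omega+\sigma_y\partial_{h_y}
+\sigma_z\partial_{h_z}\big)D,
\end{equation}
and we denote its Fourier transform by
${\cal G}(x)=\int\frac{dk}{2\pi}e^{ikx}G(k)$. If $\partial$ is any of the three
derivatives, the residue theorem gives
$\int\frac{dk}{2\pi}\,\partial D/D=-i\,\partial\zeta$. Using
Eqs.~(\ref{eqn:zeta}) and~(\ref{eqn:jacobian}), we find
\begin{equation}
\label{eqn:green-origin}
{\cal G}(0)=\frac{i\dot\zeta}{2}
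\Big[1-\frac{2h_y}{\zeta^2}\sigma_y-\frac{2h_z}{\zeta^2-v^2}\sigma_z\Big],
\qquad \det{\cal G}(0)=-\frac{\dot\zeta}{2\zeta}.
\end{equation}
The quantities $2\pi\Tr{\cal G}(0)$ and $2\pi\Tr[\sigma_j{\cal G}(0)]$ are
$\int dL/(E-\omega)$ and $\int dL_j/(E-\omega)$. Taking imaginary parts and
integrating in energy gives
\begin{equation}
\label{eqn:counting}
L=2\re\zeta,\qquad L_y=4h_y\,\ell(0),\qquad L_z=4h_z\,\ell(v^2).
\end{equation}
Thus $\re\zeta$ is the Poisson integral of $L/2$. Since $\im\zeta$ is half the
sum of $|\im k|$ over the four roots, $\zeta$ is continuous up to the real
axis, jointly in the energy and the fields.

For $x>0$, ${\cal G}(x)$ is a sum of two residues proportional to $e^{ik_1x}$
and $e^{ik_2x}$. Each is a matrix with zero determinant, so only the cross term
contributes to $\det{\cal G}(x)$. The same is true for $x<0$, with the other
two roots, and coinciding roots are covered by continuity. Hence
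\begin{equation}
\label{eqn:determinant}
\det{\cal G}(x)=e^{i\zeta|x|}\det{\cal G}(0).
\end{equation}

This determinant is the propagator of a singlet pair. For a $2\times2$ matrix,
let $\adj O=\sigma_yO^T\sigma_y$, so that $\Tr(O\adj O)=2\det O$. The singlet
weight of two helicity states is
\begin{equation}
w_{\alpha\beta}(k,k')=\Tr[\Pi_\alpha(k)\adj\Pi_\beta(k')]\ge0 .
\end{equation}
It sums to one over either index, and it satisfies
$w_{\Uparrow\Uparrow}=w_{\Downarrow\Downarrow}$ and
$w_{\Uparrow\Downarrow}=w_{\Downarrow\Uparrow}$. We spread the weight of each
pair uniformly between the energies of its two members, and define the pair
spectral function
\begin{equation}
\label{eqn:pair-spectral}
W_q(E)=\int dk\sum_{\alpha\beta}w_{\alpha\beta}(k,q-k)\int_0^1d\lambda\,
\theta\big(E-\lambda\epsilon_\alpha(k)-(1-\lambda)\epsilon_\beta(q-k)\big).
\end{equation}
It is nonnegative, vanishes below the band bottom, and is continuous in $E$ and
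in the fields. Section~\ref{sec:interactions} shows that it controls the energy
gained by pairing.

Feynman's formula for a product of denominators, together with
Eqs.~(\ref{eqn:green-origin}) and~(\ref{eqn:determinant}), gives
\begin{equation}
\int\frac{dW_q(E)}{(E-\omega)^2}=\int dk\,\Tr[G(k)\adj G(q-k)]
=4\pi\int dx\,e^{-iqx}\det{\cal G}(x)=-\frac{4\pi i\,\dot\zeta}{\zeta^2-q^2}.
\end{equation}
We integrate once in $\omega$ from $-\infty$. The result has only integrable
singularities on the real axis, and its imaginary part yields
\begin{equation}
\label{eqn:closed-form}
\frac{dW_q}{dE}=4\,\ell(q^2).
\end{equation}
In particular $W_q$ is even in $q$. Comparison with Eq.~(\ref{eqn:counting})
shows that $L_y=h_y\,dW_0/dE$ and $L_z=h_z\,dW_v/dE$.

To integrate Eq.~(\ref{eqn:closed-form}), we use
\[
\ell(q^2)=\re\frac1q\int_0^q dt\,\frac{\zeta}{\zeta^2-t^2}
\]
and change variables from $\omega$ to $\zeta$ with Eq.~(\ref{eqn:jacobian}).
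For $q>0$ this gives
\begin{align}
\label{eqn:W0}
W_0&=2\re\zeta+8\sum_j\nu_j\,\ell'(x_j),\\
\label{eqn:W-difference}
W_0-W_q&=\frac2q\int_0^qdt\,t^2
\Big\{\ell(t^2)-4\sum_j\nu_j\,\ell[x_j,x_j,t^2]\Big\}.
\end{align}
The right sides are defined for $\im\omega>0$, and the left sides are their
boundary values.

Near infinity $\zeta=2\sqrt\omega\,[1+O(\omega^{-2})]$ is a convergent series
in odd powers of $\sqrt\omega$, and $4/\zeta$ can be integrated term by term.
No constants appear, because $W_0$ vanishes at large negative energy. Hence
\begin{equation}
\label{eqn:asymptotics}
W_0=4E^{1/2}+O(E^{-3/2}),\qquad
I(E)\equiv\int_{-\infty}^EdE'\,W_0(E')=\tfrac83E^{3/2}+O(E^{-1/2})
\end{equation}
as $E\to\infty$, uniformly for bounded fields. Our next task is to find the
sign of Eq.~(\ref{eqn:W-difference}).

\section{Induced Spin Polarization}
\label{sec:polarization}

We first show that, for $\zeta$ in the open first quadrant and all $x,X\ge0$,
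\begin{equation}
\label{eqn:lemma}
R_x^2\,\ell[x,x,X]\le\ell(X).
\end{equation}
By scaling we may take $\zeta=a+ib$ with $a^2+b^2=1$. Then
\begin{equation}
\label{eqn:unit-circle}
R_X^2=(1+X)^2-4a^2X=(1-X)^2+4b^2X,\qquad
R_X^2\,\ell(X)=a(1+X)\gamma(u),
\end{equation}
where
\begin{equation}
\label{eqn:gamma}
u=\frac{2a\sqrt X}{1+X},\qquad
\gamma(u)=(1-u^2)\frac{\artanh u}{u}
=1-\sum_{r\ge1}\frac{2u^{2r}}{4r^2-1}.
\end{equation}
The function $\gamma$ is positive and decreasing on $[0,1)$.

Fix $x$ and $X$, and regard $J(a)=\ell(X)/R_x^2-\ell[x,x,X]$ as a function of
$a$. It vanishes at $a=0$. To find its derivative, note that
\begin{equation}
c(X)\equiv\partial_a\ell(X)=\frac{1+X}{R_X^2}
=\re\frac{i\zeta}{b\,(\zeta^2-X)} .
\end{equation}
Since $\zeta^2-\bar\zeta^2=4iab$, the last form gives
\begin{equation}
c(X)-R_x^2\,c[x,x,X]=-4a\re\frac{\zeta}{(\zeta^2-X)(\zeta^2-x)}
=\frac{4a^2\,[4b^2-(1-X)(1-x)]}{R_X^2R_x^2}.
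\end{equation}
Adding the contribution of $\partial_aR_x^{-2}=8ax/R_x^4$, we obtain
\begin{equation}
\label{eqn:J-derivative}
\frac{dJ}{da}=\frac{4a^2}{R_x^4R_X^2}
\Big[4(1-a^2)-(1-X)(1-x)+2x(1+X)\gamma(u)\Big].
\end{equation}

If $(1-X)(1-x)\le0$, the bracket is positive and $J\ge0$ follows. Otherwise $x$
and $X$ lie on the same side of $1$, and $J$ is continuous up to $a=1$. The
bracket decreases with $a$, so $J$ attains its minimum over $[0,1]$ at an end
point. It remains to check $a=1$, where $R_x=|1-x|$. For $x,X<1$ we have
$\ell(X)=\int_0^1dt/(1-t^2X)$, and therefore
\begin{equation}
R_x^2\,\ell[x,x,X]=\int_0^1\frac{dt}{1-t^2X}
\left[\frac{t^2(1-x)}{1-t^2x}\right]^2\le\ell(X).
\end{equation}
For $x,X>1$ we have $\ell(X)=\int_0^1dt/(X-t^2)$, and therefore
\begin{equation}
R_x^2\,\ell[x,x,X]=\int_0^1\frac{dt}{X-t^2}
\left[\frac{x-1}{x-t^2}\right]^2\le\ell(X).
\end{equation}
This proves Eq.~(\ref{eqn:lemma}).

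By Eqs.~(\ref{eqn:lemma}) and~(\ref{eqn:constraint}), the braces in
Eq.~(\ref{eqn:W-difference}) are at least $(1-S)\,\ell(t^2)\ge0$. Letting
$\omega$ approach the real axis, we conclude that
\begin{equation}
\label{eqn:zero-momentum}
W_q(E)\le W_0(E)\qquad\text{for all }q\text{ and }E .
\end{equation}
For $q\ne0$ the inequality is strict at large $E$, where $S<1$ and
$\re\zeta>0$ on the real axis.

The choice $q=v$ has a direct thermodynamic meaning. From
Eqs.~(\ref{eqn:densities}), (\ref{eqn:counting}) and~(\ref{eqn:closed-form}),
\begin{equation}
\label{eqn:anisotropy}
\frac{M_y}{h_y}-\frac{M_z}{h_z}
=\frac1{8\pi^2}\int dE\,\Big(-\frac{df}{dE}\Big)(W_0-W_v)>0
\qquad(v>0).
\end{equation}
The polarization thus always leans from the Zeeman field toward the spin-orbit
axis. If $(h_y,h_z)=h(\cos\varphi,\sin\varphi)$, then at fixed $\mu$, $T$ and
$h$
\begin{equation}
\frac{\partial P}{\partial\varphi}
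=-h_yh_z\Big(\frac{M_y}{h_y}-\frac{M_z}{h_z}\Big)<0
\qquad(0<\varphi<\pi/2).
\end{equation}
This determines the sign of the pressure anisotropy of Ref.~\cite{seo-2012} for
all parameters. The comparison of the two end points $\varphi=0$ and
$\varphi=\pi/2$ is also an instance of the sharp Lieb-Thirring inequality for
matrix potentials~\cite{laptev-2000}.

Equation~(\ref{eqn:zero-momentum}) removes the pair momentum from the problem.
We now relate the remaining function $W_0$ to the density.

\section{Effective Density}
\label{sec:effective-density}

We define the effective density by
\begin{equation}
\label{eqn:nstar}
n_*=\frac1{8\pi^2}\int dE\,fW_0 .
\end{equation}
Since $\partial n_*/\partial\mu=M_y/h_y$, this agrees with
Eq.~(\ref{eqn:nstar-intro}).

To compare $n_*$ with $n$, introduce the strictly convex function
$F(E)=\int_E^\infty f$. Then $8\pi^2n=\int F\,dL$ and
$8\pi^2n_*=\int F\,dW_0$. The average of $F$ over the interval between two
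energies is at most the mean of its values at the end points, and
$w_{\alpha\beta}$ sums to one over either index. Hence $n_*\le n$. Equality
requires the two energies to coincide whenever $w_{\alpha\beta}>0$, whereas
\begin{equation}
\sum_{\alpha\beta}w_{\alpha\beta}(k,-k)
[\epsilon_\alpha(k)-\epsilon_\beta(-k)]^2
=\Tr[{\bf H}_1(k)-\adj{\bf H}_1(-k)]^2=8(h_y^2+h_z^2).
\end{equation}
Therefore $n_*<n$ for every nonzero Zeeman field.

The central property of $W_0$ is the inequality
\begin{equation}
\label{eqn:cubic}
\Phi(E)\equiv24\,I(E)-W_0(E)^3\ge0,
\end{equation}
which is an identity for the field-free gas. The corresponding statement for
the density of states $L$ is false. At $h_y=0$ and $h_z=v^2/2$ the band bottom
is quartic, so $L$ rises as the power $1/4$ of the energy and $L^3/\!\int\!L$
diverges at threshold. The singlet weights are thus essential.

We prove Eq.~(\ref{eqn:cubic}) by turning on the fields in two stages. In the
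first, $\nu_2$ grows from $0$ to $h_z^2$ with $\nu_1=0$. In the second, $\nu_1$
grows from $0$ to $h_y^2$. For $v=0$ only $\nu_1+\nu_2$ matters, and we use the
second stage alone. Let $\nu=\nu_j$ be the parameter being varied.

Suppose that $\Phi\ge0$ at the start of a stage and that $\Phi$ becomes
negative during it. The function $\Phi$ is continuous and vanishes below the
spectrum. By Eq.~(\ref{eqn:asymptotics}) it tends uniformly to zero as
$E\to\infty$. For small $\delta>0$, the function $\Phi+\delta\nu$ then has a
negative minimum at some point with $\nu>0$. At that point
\begin{equation}
\label{eqn:minimum}
W_0>0,\qquad\partial_E\Phi=0,\qquad\partial_\nu\Phi\le-\delta .
\end{equation}
We show that these conditions are incompatible.

Equation~(\ref{eqn:zeta}) gives
$\partial_\nu\zeta=-\dot\zeta/(\zeta^2-x_j)$. We differentiate $4/\zeta$ with
respect to $\nu$, integrate once or twice in $\omega$, and take the real part on
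the real axis. The result is
\begin{equation}
\label{eqn:flow}
\partial_\nu W_0=4\,\frac{\ell(0)-\ell(x_j)}{x_j},\qquad
\partial_\nu I=\frac{W_0-W_{\sqrt{x_j}}}{x_j}\ge0,
\end{equation}
where a limit is understood for $x_j=0$. The sign follows from
Eq.~(\ref{eqn:zero-momentum}). Because $R_{x_j}\ge2\sqrt\nu$, these derivatives
and $\partial_EW_0$ are continuous wherever $\zeta\ne0$. In the second stage
$\zeta$ never vanishes. In the first stage $\zeta=0$ requires $E=-\nu_2/v^2$
and $4\nu_2\le v^4$. This energy is the band bottom, where $W_0=0$. All the
derivatives therefore exist at the minimum.

Since $\partial_\nu\Phi=24\,\partial_\nu I-3W_0^2\,\partial_\nu W_0$, it
suffices to show that $\partial_\nu W_0\le0$ at the minimum. The condition
$\partial_E\Phi=0$ means that $W_0\,\ell(0)=2$. Rescaling to $|\zeta|=1$, we
have $\ell(0)=a>0$, and Eq.~(\ref{eqn:W0}) becomes
\begin{equation}
\label{eqn:stationary}
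4\sum_j\nu_j\,\ell'(x_j)=\frac{1-a^2}{a}\ge0 .
\end{equation}
We also need the identity
\begin{equation}
\label{eqn:p}
\ell(X)+2X\ell'(X)=p(X)\equiv\frac{a(1-X)}{R_X^2},
\end{equation}
which follows by differentiating Eq.~(\ref{eqn:ell}). For $X<1$ it states that
$\ell(X)$ is the average of $p(t^2)$ over $0<t<\sqrt X$.

In the first stage, Eq.~(\ref{eqn:stationary}) gives $\ell'(v^2)\ge0$. Then
$p(v^2)\ge\ell(v^2)>0$, and so $v^2<1$. On $[0,1)$ the function
$a/p=1-X+4b^2X/(1-X)$ is convex. Hence $p\ge\min\{p(0),p(v^2)\}$ on $[0,v^2]$.
If $p(v^2)$ were smaller than $p(0)$, the average $\ell(v^2)$ would exceed
$p(v^2)$, which we have just excluded. Thus $\ell(v^2)\ge p(0)=\ell(0)$, and
$\partial_\nu W_0\le0$.

In the second stage,
$\partial_\nu W_0=-4\ell'(0)=-\frac43a(4a^2-3)$, which is nonpositive if
$a^2\ge3/4$. The case $a^2<3/4$ cannot occur. Indeed
$\gamma(u)\ge(1-u^2)(1+u^2/3)$, so that Eqs.~(\ref{eqn:unit-circle})
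and~(\ref{eqn:p}) give
\begin{equation}
R_X^2\,\ell'(X)=\frac{a}{2X}\big[1-X-(1+X)\gamma(u)\big]
\le a\Big[-1+\frac{2a^2}{3}\,\frac{2+u^2}{1+X}\Big].
\end{equation}
For $a^2<3/4$ we have $(2+u^2)/(1+X)\le2+3X/(1+X)^3\le22/9$. Consequently
$R_X^2\,\ell'(X)\le2a/9$ for all $X\ge0$. Since $S\le1$, the left side of
Eq.~(\ref{eqn:stationary}) is at most $2a/9$. Its right side exceeds $a/3$,
which is a contradiction.

In both stages $\partial_\nu\Phi\ge0$ at the minimum, contrary to
Eq.~(\ref{eqn:minimum}). This proves Eq.~(\ref{eqn:cubic}) and completes our
study of the normal state.

\section{Effects of Interactions}
\label{sec:interactions}

We now add a contact attraction of strength $g$ between opposite spins, in a
periodic box of volume $V$. It acts on relative momenta $|{\bf k}|<\Lambda$, and
\begin{equation}
\frac1g=-\frac1{8\pi a_s}+\int_{|{\bf k}|<\Lambda}\frac{d^3k}{(2\pi)^3}
\frac1{2{\bf k}^2}=-\frac1{8\pi a_s}+\frac{\Lambda}{4\pi^2}.
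\end{equation}
The order parameter
$\Delta({\bf r})=\sum_{\bf q}\Delta_{\bf q}e^{i{\bf q}\cdot{\bf r}}$ is an
arbitrary square-integrable function. The pairing matrix $\hat\Delta$ has
elements $i\sigma_y\Delta_{{\bf k}_1+{\bf k}_2}$ for
$|{\bf k}_1-{\bf k}_2|<2\Lambda$. Up to a term independent of $\Delta$, the
mean-field thermodynamic potential is
\begin{equation}
\Omega[\Delta]=\frac1g\int d{\bf r}\,|\Delta|^2
-\frac T2\Tr\ln\big(1+e^{-{\cal H}_\Delta/T}\big),\qquad
{\cal H}_\Delta=\begin{pmatrix}{\bf H}-\mu&\hat\Delta\\
\hat\Delta^\dagger&-({\bf H}-\mu)^T\end{pmatrix}.
\end{equation}
We measure the global stability of the normal state by
\begin{equation}
\label{eqn:stability}
{\cal A}=\liminf_{\Lambda\to\infty}\,\liminf_{V\to\infty}\;
\inf_{\Delta\ne0}\frac{\Omega[\Delta]-\Omega[0]}{\int d{\bf r}\,|\Delta|^2}.
\end{equation}
When ${\cal A}>0$, every paired state lies strictly above the normal state.

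To bound ${\cal A}$ we use the relative-entropy inequality of Frank, Hainzl,
Seiringer and Solovej~\cite{frank-2012}. Linear criteria for the absence of
pairing in other settings were obtained in Ref.~\cite{linear-criteria}, the
second of which uses this inequality in the same way. Let
$\Gamma_0=(1+e^{{\cal H}_0/T})^{-1}$ and $\kappa(\xi)=\xi\coth(\xi/2T)$. The
inequality states that, for $0\le\Gamma\le1$,
\begin{equation}
\label{eqn:entropy}
T{\cal S}(\Gamma)\equiv
T\Tr\big[\Gamma(\ln\Gamma-\ln\Gamma_0)
+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))\big]
\ge\Tr\big[(\Gamma-\Gamma_0)\,\kappa({\cal H}_0)\,(\Gamma-\Gamma_0)\big].
\end{equation}
The Gibbs variational principle gives
\begin{equation}
\Omega[\Delta]-\Omega[0]=\frac1g\int d{\bf r}\,|\Delta|^2
+\frac12\min_\Gamma\big\{\Tr[({\cal H}_\Delta-{\cal H}_0)\Gamma]
+T{\cal S}(\Gamma)\big\}.
\end{equation}
We insert Eq.~(\ref{eqn:entropy}) and drop the nonnegative contribution of the
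diagonal blocks of $\Gamma-\Gamma_0$. In the helicity basis, the off-diagonal
block contributes
$\sum_{ij}[(\kappa_i+\kappa_j)|\Gamma_{ij}|^2
+2\re(\hat\Delta^*_{ij}\Gamma_{ij})]$, with
$|\hat\Delta_{ij}|^2=w_{\alpha\beta}|\Delta_{\bf q}|^2$. Completing the squares,
we find
\begin{equation}
\label{eqn:quadratic}
\Omega[\Delta]-\Omega[0]\ge V\sum_{\bf q}|\Delta_{\bf q}|^2
\Big[\frac1g-Y_\Lambda({\bf q})\Big],\qquad
Y_\Lambda({\bf q})=\frac1{2V}\sum_{|{\bf k}|<\Lambda}\sum_{\alpha\beta}
\frac{w_{\alpha\beta}}{\kappa(E_\alpha-\mu)+\kappa(E'_\beta-\mu)} .
\end{equation}
Here $E_\alpha$ and $E'_\beta$ are the eigenvalues of
${\bf H}({\bf q}/2+{\bf k})$ and ${\bf H}({\bf q}/2-{\bf k})$. No expansion in
$\Delta$ has been made.

Define $K(E)=1/[2\kappa(E-\mu)]>0$. The function $\kappa$ is convex, and so is
$1/\xi$ for $\xi>0$. Applying these two facts in turn gives
\begin{equation}
\label{eqn:smearing}
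\frac1{\kappa(E-\mu)+\kappa(E'-\mu)}
\le\Big[2\int_0^1d\lambda\,\kappa\big(\lambda E+(1-\lambda)E'-\mu\big)\Big]^{-1}
\le\int_0^1d\lambda\,K\big(\lambda E+(1-\lambda)E'\big).
\end{equation}
This is the origin of the uniform spreading in Eq.~(\ref{eqn:pair-spectral}).

Consider first $|{\bf q}|\le q_0$, with $q_0$ fixed. The summand of
$Y_\Lambda$, summed over helicities, is continuous in ${\bf k}$ and ${\bf q}$.
The sums therefore converge to integrals uniformly in ${\bf q}$ as
$V\to\infty$. In this limit
\begin{equation}
\label{eqn:renormalized}
Y_\Lambda({\bf q})-\frac\Lambda{4\pi^2}\le
\int_{|{\bf k}|<\Lambda}\frac{d^3k}{(2\pi)^3}
\Big[\frac12\sum_{\alpha\beta}w_{\alpha\beta}\int_0^1d\lambda\,
K\big(\lambda E_\alpha+(1-\lambda)E'_\beta\big)-\frac1{2{\bf k}^2}\Big].
\end{equation}
The argument of $K$ differs from ${\bf k}^2$ by $O(|{\bf k}|)$, and the weighted
mean of the difference is the constant $({\bf q}^2+v^2)/4$. A Taylor expansion
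shows that the bracket is $O(|{\bf k}|^{-4})$, so the limit $\Lambda\to\infty$
is uniform in ${\bf q}$.

We compare this limit with the pair susceptibility of a field-free gas at
chemical potential $\mu+s$,
\begin{equation}
\chi_0(\mu+s)=\int\frac{d^3k}{(2\pi)^3}
\Big[K({\bf k}^2-s)-\frac1{2{\bf k}^2}\Big].
\end{equation}
The difference of the two integrands remains $O(|{\bf k}|^{-4})$, uniformly in
$0<\tau\le1$, when $K(E)$ is replaced by $K(E)e^{-\tau E}$. We may therefore
integrate the two terms separately and let $\tau\to0$ at the end. The
transverse part of the argument of $K$ in Eq.~(\ref{eqn:renormalized}) is
\begin{equation}
\big[{\bf k}_\perp+(\lambda-\tfrac12){\bf q}_\perp\big]^2
+\lambda(1-\lambda){\bf q}_\perp^2 .
\end{equation}
After the integration over ${\bf k}_\perp$, the last term only raises the lower
limit of an energy integral with a positive integrand. The first term of
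Eq.~(\ref{eqn:renormalized}) is thus at most
$(16\pi^2)^{-1}\int dE\,Ke^{-\tau E}W_{q_x}$. The field-free term is the same
integral with $W_{q_x}$ replaced by $L^{(s)}(E)=4(E+s)_+^{1/2}$. Using
Eq.~(\ref{eqn:zero-momentum}), we obtain for any real $s$
\begin{equation}
\label{eqn:Y-bound}
\limsup_{\Lambda\to\infty}\,\sup_{|{\bf q}|\le q_0}
\Big[Y_\Lambda({\bf q})-\frac\Lambda{4\pi^2}\Big]
\le\chi_0(\mu+s)+\frac1{16\pi^2}\int dE\,K\,\big(W_0-L^{(s)}\big).
\end{equation}
The last integral converges absolutely by Eq.~(\ref{eqn:asymptotics}).

For $|{\bf q}|>q_0$ we use $\kappa(\xi)\ge\xi$ instead. The energies
$E_\alpha+E'_\beta-2\mu$ occur in equally weighted pairs $2(U\pm B)$, where
$U={\bf k}^2+({\bf q}^2+v^2)/4-\mu$. For large $q_0$ we have $B^2\le CU$, with
$C$ independent of ${\bf k}$, ${\bf q}$ and $q_0$. Averaging over the sign
bounds the integrand of $Y_\Lambda$ by
$1/[2(U-C)]\le1/[2({\bf k}^2+q_0^2/8)]$. The contribution of these momenta to
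$Y_\Lambda-\Lambda/4\pi^2$ is then asymptotically at most
$-q_0/(8\pi\sqrt8)$. For large $q_0$ this lies below the right side of
Eq.~(\ref{eqn:Y-bound}), which therefore bounds all pair momenta. We conclude
that
\begin{equation}
\label{eqn:A-bound}
{\cal A}\ge-\frac1{8\pi a_s}-\chi_0(\mu+s)
-\frac1{16\pi^2}\int dE\,K\,\big(W_0-L^{(s)}\big).
\end{equation}
It remains to choose the shift $s$.

\section{Pairing Temperature}
\label{sec:pairing-temperature}

We choose $s$ so that the field-free gas at chemical potential $\mu+s$ has
density $n_*$. By Eq.~(\ref{eqn:nstar}) this means
\begin{equation}
\label{eqn:choice}
\int dE\,f\,\big(W_0-L^{(s)}\big)=0 .
\end{equation}
We now show that the integral in Eq.~(\ref{eqn:A-bound}) is then nonpositive.

Equation~(\ref{eqn:cubic}) reads $W_0/4\le(3I/8)^{1/3}$. It implies that
$(3I/8)^{2/3}-E$ is a nonincreasing function of $E$, which tends to $+\infty$ as
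$E\to-\infty$. Hence there is an energy $E_*$, possibly $+\infty$, such that
this function is at least $s$ below $E_*$ and smaller than $s$ above $E_*$. With
$I^{(s)}=\frac83(E+s)_+^{3/2}$, it follows that
\begin{equation}
\label{eqn:crossing}
I\ge I^{(s)}\quad(E\le E_*),\qquad\qquad
W_0\le4(3I/8)^{1/3}\le L^{(s)}\quad(E>E_*).
\end{equation}

Consider the tail integral
${\cal T}(E)=\int_E^\infty dE'\,f\,(W_0-L^{(s)})$. For $E>E_*$ it is
nonpositive by the second inequality. For $E\le E_*$, Eq.~(\ref{eqn:choice})
and an integration by parts give
\begin{equation}
{\cal T}(E)=-f(E)\,\big[I(E)-I^{(s)}(E)\big]
+\int_{-\infty}^EdE'\,\frac{df}{dE'}\,\big(I-I^{(s)}\big)\le0
\end{equation}
by the first inequality. Moreover, the ratio
\begin{equation}
\frac{K(E)}{f(E)}=\frac{e^{(E-\mu)/T}-1}{2(E-\mu)}
\end{equation}
increases with $E$. A second integration by parts therefore yields
\begin{equation}
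\int dE\,K\,\big(W_0-L^{(s)}\big)
=\int dE\,{\cal T}(E)\,\frac{d}{dE}\frac Kf\le0 .
\end{equation}
There are no boundary terms, since ${\cal T}=0$ at large negative $E$ and
${\cal T}K/f=O(E^{-3/2})$ at large positive $E$.

Let $A_0(n,T)=-1/(8\pi a_s)-\chi_0$ be the quadratic Landau coefficient of the
field-free gas, regarded as a function of density and temperature. It decreases
strictly with $n$, because for $\mu'>\mu''$
\begin{equation}
\chi_0(\mu')-\chi_0(\mu'')=\frac1{4\pi^2}\int d\xi\,
\frac{\tanh(\xi/2T)}{2\xi}
\big[(\xi+\mu')_+^{1/2}-(\xi+\mu'')_+^{1/2}\big]>0 .
\end{equation}
Equation~(\ref{eqn:A-bound}) now gives our central result,
\begin{equation}
\label{eqn:central}
{\cal A}\ge A_0(n_*,T)\ge A_0(n,T),
\end{equation}
where the second inequality is strict unless $h_y=h_z=0$.

At fixed density, we determine $\mu$ from the normal-state number equation and
define
\begin{equation}
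T_p=\sup\{T:{\cal A}\le0\},\qquad
T_p^0(n,a_s)=\sup\{T:A_0(n,T)\le0\},
\end{equation}
with $T_p=0$ if the first set is empty. The second is the usual pairing
temperature of the crossover~\cite{sademelo-1993}, which is positive and
finite. Above $T_p$ the normal state is the only minimizer of $\Omega$. Any
other mean-field state with the same mean density then has a larger free energy
$\Omega+\mu nV$, including a phase-separated one. Thus $T_p$ bounds every
mean-field transition temperature, of first or second order. In particular it
bounds the temperature computed in Ref.~\cite{seo-2012}.

If ${\cal A}\le0$, Eq.~(\ref{eqn:central}) gives $A_0(n_*,T)\le0$, and hence
\begin{equation}
\label{eqn:refined}
T\le T_p^0(n_*,a_s),
\end{equation}
where $n_*$ is evaluated at temperature $T$. For a nonzero Zeeman field we have
$A_0(n_*,T)>A_0(n,T)\ge0$ at all $T\ge T_p^0(n,a_s)$. By continuity
$A_0(n_*,T)$ stays positive slightly below that temperature, so that
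$T_p<T_p^0$. For $h_y=h_z=0$ the spin-orbit term can be gauged away, and a small
uniform $\Delta$ shows that ${\cal A}=A_0(n,T)$. In that case $T_p=T_p^0$ for
every $v$. This completes the proof of Eq.~(\ref{eqn:main}) and shows that the
ceiling is attained.

As an illustration of Eq.~(\ref{eqn:refined}), take $h_y=0$ and $|h_z|<v^2/2$.
At low density and temperature only the two minima of the lower band are
occupied, and $\zeta$ is small and real. Then $\ell'(v^2)\simeq-\zeta/v^4$, and
Eqs.~(\ref{eqn:counting}) and~(\ref{eqn:W0}) give
\begin{equation}
\frac{n_*}{n}\to1-\frac{4h_z^2}{v^4}.
\end{equation}
The effective density goes down as the Raman coupling flattens the band, even
though the density of states goes up.

\section{Conclusions}
\label{sec:conclusions}

We have proved that ERD spin-orbit coupling with crossed Zeeman fields cannot
raise the pairing temperature of a three-dimensional Fermi gas at fixed density
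and scattering length, and that any nonzero Zeeman field lowers it. The result
holds for all field strengths and interactions. It allows any spatial structure
of the order parameter and either order of the transition. Finite-momentum
pairing and first-order transitions can recover part of the reduction found
with a uniform linearized equation, but never all of it.

The pairing problem is also tied to the thermodynamics of the normal state. One
family of functions $W_q$ gives the polarization along the detuning at $q=0$,
the polarization along the Raman field at $q=v$, and a bound on the pairing
energy at every $q$. Its maximum at $q=0$ fixes the sign of the pressure
anisotropy. It also leads to the effective density $n_*$, which follows from
the polarization of the non-interacting gas.

Our statements about pairing concern mean-field theory with a contact
interaction, the framework in which $T_p$ is defined. They do not compare
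condensation temperatures $T_c$, which require pair fluctuations, and so they
neither confirm nor exclude the enhancement of $T_c$ in the BEC regime reported
in Ref.~\cite{powell-2022}. We have also not shown that $T_p$ is monotonic in
each field separately, or that the ceiling holds in two dimensions.

\begin{thebibliography}{99}

\bibitem{sademelo-1993}
C. A. R. S\'a de Melo, M. Randeria, and J. R. Engelbrecht,
Phys. Rev. Lett. {\bf 71}, 3202 (1993).

\bibitem{lin-2011}
Y.-J. Lin, K. Jim\'enez-Garc\'{\i}a, and I. B. Spielman,
Nature {\bf 471}, 83 (2011).

\bibitem{wang-2012}
P. Wang {\it et al.}, Phys. Rev. Lett. {\bf 109}, 095301 (2012).

\bibitem{cheuk-2012}
L. W. Cheuk {\it et al.}, Phys. Rev. Lett. {\bf 109}, 095302 (2012).

\bibitem{rashba-pairing}
J. P. Vyasanakere, S. Zhang, and V. B. Shenoy,
Phys. Rev. B {\bf 84}, 014512 (2011);
H. Hu, L. Jiang, X.-J. Liu, and H. Pu,
Phys. Rev. Lett. {\bf 107}, 195304 (2011);
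Z.-Q. Yu and H. Zhai, Phys. Rev. Lett. {\bf 107}, 195305 (2011).

\bibitem{seo-2012}
K. Seo, L. Han, and C. A. R. S\'a de Melo, arXiv:1211.5133.

\bibitem{dong-2012}
L. Dong, L. Jiang, H. Hu, and H. Pu, arXiv:1211.1700.

\bibitem{zhai-2015}
H. Zhai, Rep. Prog. Phys. {\bf 78}, 026001 (2015).

\bibitem{spiral}
L. N. Bulaevskii, A. I. Rusinov, and M. Kuli\'c,
J. Low Temp. Phys. {\bf 39}, 255 (1980);
H. Meng, A. V. Samokhvalov, and A. I. Buzdin, arXiv:1812.09136.

\bibitem{finite-q}
V. B. Shenoy, arXiv:1211.1831;
Z. Zheng, M. Gong, X. Zou, C. Zhang, and G. Guo,
Phys. Rev. A {\bf 87}, 031602(R) (2013);
F. Wu, G.-C. Guo, W. Zhang, and W. Yi,
Phys. Rev. Lett. {\bf 110}, 110401 (2013).

\bibitem{liu-2013}
X.-J. Liu and H. Hu, arXiv:1302.0553.

\bibitem{powell-2022}
P. D. Powell, G. Baym, and C. A. R. S\'a de Melo, arXiv:2201.11823;
see also arXiv:1709.07042.

\bibitem{lemm-2026}
M. Lemm and B. Roos, arXiv:2610.38961.

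\bibitem{iskin-2018}
M. Iskin, arXiv:1802.03157.

\bibitem{rotation-number}
R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982);
S. Kotani and B. Simon, Commun. Math. Phys. {\bf 119}, 403 (1988).

\bibitem{biane-1997}
P. Biane, Indiana Univ. Math. J. {\bf 46}, 705 (1997).

\bibitem{laptev-2000}
A. Laptev and T. Weidl, Acta Math. {\bf 184}, 87 (2000).

\bibitem{frank-2012}
R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej,
J. Amer. Math. Soc. {\bf 25}, 667 (2012).

\bibitem{linear-criteria}
A. Freiji, C. Hainzl, and R. Seiringer,
Rev. Math. Phys. {\bf 24}, 1250012 (2012);
B. Roos, arXiv:2407.00796.

\end{thebibliography}
\end{document}
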